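\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{remark}[prop]{Remark}
\newtheorem{definition}[prop]{Definition}
\def\om{\omega}
\def\Om{\Omega}
\def\we{\wedge}
\def\ep{\epsilon}
\def\la{\lambda}
\def\p{\partial}
\def\dc{dd^c}
\def\Ga{\Gamma}
\def\bG{\overline{\Gamma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Optimal H\"older estimates for the mixed complex Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider complex Hessian equations on compact K\"ahler manifolds in which the power of the K\"ahler form is replaced by a product of arbitrary positive $(1,1)$-forms. In every degree and dimension we prove a priori H\"older estimates for right hand sides in $L^p$, with a range of exponents that is optimal up to the endpoint. For smooth data the solutions are H\"older continuous with every exponent below one. The proof rests on a regularization procedure which needs no unitary invariance of the equation.
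\end{abstract}

\section*{Introduction}

\textit{Mixed Hessian equations.} Let $(X,\om)$ be a compact connected K\"ahler manifold of dimension $n$, let $2\le m\le n$, and write $\dc=i\p\bar\p$. Fix smooth positive $(1,1)$-forms $\om_1,\dots,\om_{n-m}$ and put $\Om=\om_1\we\dots\we\om_{n-m}$. For a real $(1,1)$-form $A$ at a point of $X$ define
$$
S_k(A)=\frac{A^k\we\om^{m-k}\we\Om}{\om^n},\qquad \Ga=\{A:\ S_1(A)>0,\dots,S_m(A)>0\}.
$$
Fix also a smooth form $\chi$ with values in $\Ga$, for instance $\chi=\om$, and set $\chi_u=\chi+\dc u$. A smooth function $u$ is \textit{admissible} if $\chi_u\in\Ga$ everywhere. The \textit{mixed Hessian equation} is
\begin{equation}\label{eq}
(\chi+\dc u)^m\we\om_1\we\dots\we\om_{n-m}=f\om^n .
\end{equation}
If all $\om_j$ equal $\om$, this is the usual complex Hessian equation. The forms $\chi$ and $\om_j$ need not be closed.

\bigskip
\textit{Background.} For the usual equation, Dinew and Ko\l odziej \cite{DK1} showed that solutions are uniformly bounded and equicontinuous when $f$ is bounded in $L^p$, $p>n/m$. Smooth solvability was then obtained in \cite{DK2} from the second order estimate of Hou, Ma and Wu \cite{HMW}, and extended to Hermitian manifolds in \cite{Sz}. H\"older continuity took longer; for $m=n$ see \cite{DD}. For $m<n$ it was proved by Cheng and Xu under a curvature assumption, and by Xu in general (see the account in \cite{JLZ}). Recently Jin, Liu and Zhang \cite{JLZ} found the optimal exponent
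\begin{equation}\label{ap}
\alpha_p=\min\Big\{2-\frac{2n}{mp},\ \frac2m\Big(1-\frac1p\Big)\Big\}.
\end{equation}
They report that the range below $\alpha_p$ was also announced by McCleerey.

The mixed equation was proposed by Xiao \cite{Xi} in connection with Hodge index theorems. Its left hand side is in general not a function of the eigenvalues of $\chi_u$ with respect to one metric, so it lies outside the scope of \cite{HMW}, \cite{Sz}, \cite{GS} and \cite{JLZ}. We know of no H\"older or derivative estimate for it in the literature.

\bigskip
\textit{New results.} Our main result is Theorem \ref{main}. For arbitrary forms $\om_j$, solutions of \eqref{eq} are bounded in $C^\beta$ for every $\beta<\alpha_p$ in terms of $\|f\|_{L^p}$. If $m\ge3$ they are bounded in $C^{2/m}$ in terms of $\|f\|_{L^\infty}$. If $f^{1/m}$ is Lipschitz, they are bounded in $C^\beta$ for every $\beta<1$. For closed $\chi$ the exponents $\alpha_p$ and $2/m$ cannot be raised, whatever the $\om_j$ are (Proposition \ref{sharp}). Weak solutions exist for every positive continuous $f$, after multiplying $f$ by a constant (Theorem \ref{exist}). We do not settle the question of smooth solvability; see Remark \ref{open}.

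The difficulty is the following. To regularize an admissible function on a manifold one translates it by a vector whose length depends on the point, as in Demailly's method \cite{De}. A translation of size $r$ moves the Hessian out of the cone $\Ga$ by about $r\la_m$, where $\la_m$ is its $m$-th eigenvalue. In the mixed case this first order error does not cancel. We therefore compare $u(x)$ with the values of $u$ on a whole cloud of points, which may be deformed within a matrix ball. At an extremal cloud many deformations cost almost nothing. They force $\la_m$ to be negligible, unless a rescaled limit of the solution depends on some complex variable through its real part alone. Sublinear growth rules this out. This is the content of Proposition \ref{key}.

Two tools are borrowed. The comparison with an auxiliary Monge--Amp\`ere equation goes back to \cite{DK1}, and we use it in the pointwise manner of \cite{GPT}. The weight built from a nearby admissible function is due to Guo and Song \cite{GS}, and appears also in \cite{JLZ}.

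\section{Preliminaries}

The letters $C,c$ denote positive constants. They may always depend on $X,\om,\om_j,\chi$. We identify real $(1,1)$-forms with Hermitian forms and write $A(\xi)$ for $A(\xi,\bar\xi)$. The eigenvalues of $A$ with respect to $\om$ are $\la_1\ge\dots\ge\la_n$.

\bigskip
\textit{Linear algebra.} The polynomial $S_m$ is obtained from the determinant by differentiating in positive directions. Hence it is hyperbolic with respect to every positive form, and we have the following facts (\cite{Ga}, \cite{HL}).
\begin{enumerate}
\item $\Ga$ is an open convex cone containing the positive forms, and $\bG=\{S_1,\dots,S_m\ge0\}$. The function $H=S_m^{1/m}$ is concave and superadditive on $\bG$.
\item $A_1\we\dots\we A_m\we\Om\ge0$ for $A_1,\dots,A_m\in\bG$.
\item $S_{m-1}^{m-1}\ge S_1S_m^{m-2}$ on $\bG$ (Newton's inequalities).
\item Let $q$ be hyperbolic with respect to $\gamma$, and write $q(A+s\gamma)=q(\gamma)\prod_i(s+\mu_i^\gamma(A))$ with the $\mu_i^\gamma$ in decreasing order. Each $\mu_i^\gamma(A)$ does not decrease when an element of the closed hyperbolicity cone is added to $A$. Its sign does not depend on the choice of $\gamma$ in the open cone.
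\end{enumerate}
Let $\tau_1,\dots,\tau_n$ be the rank one forms given by an orthonormal coframe, and let $\Pi$ be the sum of $m$ of them. Then $S_k(\Pi)\ge c$ for all $k\le m$, so
\begin{equation}\label{Pi}
\Pi-c\om\in\Ga .
\end{equation}

\begin{lemma}\label{alg}
Let $A\in\bG$. Then
\begin{enumerate}
\item $\la_m\ge0$ and $\la_n\ge-C\la_m$;
\item $S_k(A)\ge c\la_1\cdots\la_k$ for $k<m$, and in particular $|A|\le CS_1(A)$;
\item $S_m(A+B)\ge c\,S_1(A+B)\,b_2\cdots b_m$ if $B$ has eigenvalues $b_1\ge\dots\ge b_n\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Write $A=\sum\la_j\tau_j$. The form $A\we\tau_1\we\dots\we\tau_{m-1}\we\Om$ is nonnegative. It equals $\sum_{j\ge m}c_j\la_j\,\om^n$ with $c\le c_j\le C$.

2. We need two observations. First, let $q$ be hyperbolic with respect to all positive forms, and let $\gamma,\gamma'$ be comparable positive forms. By fact 4, applied to $A\pm C\ep\gamma'$, the inequality $|\mu_i^\gamma(A)|\le\ep$ implies $|\mu_i^{\gamma'}(A)|\le C\ep$.

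Second, let $q$ be a polynomial in one variable of degree at most $n$ with only real roots. If $q'$ has $l\ge2$ roots in $[-\ep,\ep]$, then $q$ has $l+1$ roots in $[-C\ep,C\ep]$. Otherwise take a sequence of counterexamples, rescale so that the $(l+1)$-st smallest modulus of a root is $1$, and normalize the coefficients. A limit polynomial has only real roots, and its derivative vanishes to order at least $l$ at $0$. For such polynomials a multiple root of the derivative is a root of the polynomial. So the limit vanishes to order at least $l+1$ at $0$, which contradicts Hurwitz's theorem.

Now let $\mu_1\ge\dots\ge\mu_m\ge0$ be the numbers $\mu_i^\om(A)$ for $S_m$, and let $k<m$. At least $m-k+1\ge2$ of them lie in $[0,\mu_k]$. The polynomial $A^{n-j}\we\om_1\we\dots\we\om_j$ is a multiple of the derivative of $A^{n-j+1}\we\om_1\we\dots\we\om_{j-1}$ in the direction $\om_j$. Applying both observations for $j=n-m,\dots,1$, we find $n-k+1$ eigenvalues of $A$ in $[-C\mu_k,C\mu_k]$. Thus $\la_k\le C\mu_k$. Finally, $S_k(A)\ge c\mu_1\cdots\mu_k$.

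3. Write $B=\sum b_j\tau_j$ and $\Pi=\tau_1+\dots+\tau_m$. By fact 2 and \eqref{Pi},
$$
A\we B^{m-1}\we\Om\ge b_2\cdots b_m\,A\we\Pi^{m-1}\we\Om\ge c\,b_2\cdots b_m\,S_1(A)\,\om^n .
$$
Also $S_m(B)\ge cb_1\cdots b_m$. The other terms of $(A+B)^m\we\Om$ are nonnegative.
\end{proof}

\begin{lemma}\label{pert}
Let $x,y$ lie in one chart, and let $Q$ be a complex linear map with $|x-y|+|Q-I|\le\ep$, where $\ep$ is small. If $A\in\bG$ at $y$, then $A'=Q^*A+C\ep\la_m(A)\om$ belongs to $\bG$ at $x$, and $H(A')\ge H(A)$.
\end{lemma}

\begin{proof}
The forms $Q^*\om_j(y)$, $Q^*\om(y)$ differ from $\om_j(x)$, $\om(x)$ by $O(\ep)$. By Lemma \ref{alg}.1, $S_k(Q^*A)$ at $x$ therefore differs from $S_k(A)$ at $y$ by at most $C\ep\la_1\cdots\la_k$. For $k<m$, Lemma \ref{alg}.2 gives $S_k(Q^*A)\ge c\la_1\cdots\la_k$. Hence for $s\ge0$ we have $S_k(Q^*A+s\om)\ge0$ when $k<m$, and
$$
S_m(Q^*A+s\om)\ge S_m(A)-C\ep\la_1\cdots\la_m+cs\la_1\cdots\la_{m-1}.\qedhere
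$$
\end{proof}

Let $\Ga^*$ be the compact set of linear functionals $F$ on Hermitian forms such that $F\ge0$ on $\Ga$ and $F(\om)=1$.

\begin{lemma}\label{dual}
Every $F\in\Ga^*$ can be written as $F(A)=\sum_{\xi\in\mathcal E}c_\xi A(\xi)$, where $\mathcal E$ consists of at most $C$ unit vectors, $c_\xi\ge0$ and $\sum c_\xi=1$. This can be done so that for some $\mathcal E_0\subset\mathcal E$ we have $c_\xi\ge c$ on $\mathcal E_0$ and, for every Hermitian form $A$,
$$
\la_m(A)\le C\sum_{\xi\in\mathcal E_0}|A(\xi)|.
$$
\end{lemma}

\begin{proof}
In a suitable orthonormal basis $F(A)=\sum F_jA(\xi_j)$ with $F_1\ge\dots\ge F_n\ge0$. By \eqref{Pi}, $F_{n-m+1}\ge c$. Let $\mathcal E_0$ consist of the vectors $\xi_j$, $(\xi_j+\xi_l)/\sqrt2$ and $(\xi_j+i\xi_l)/\sqrt2$ with distinct $j,l\le n-m+1$. The bound on $\la_m$ follows from the min-max principle and polarization. The functional $F(A)-c\sum_{\mathcal E_0}A(\xi)$ is nonnegative on positive forms for small $c$. Diagonalizing it completes $\mathcal E$.
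\end{proof}

\textit{Weak solutions.} A smooth function $\phi$ is a \textit{lower test} for $u$ at $x$ if $u-\phi$ has a local minimum equal to zero at $x$. Upper tests are defined likewise. For $\nu\ge0$ and a positive continuous function $g$ consider the equation
\begin{equation}\label{disc}
H(\chi_u)=e^{\nu u}g .
\end{equation}
For $\nu=0$ and $f=g^m$ this is \eqref{eq}.

\begin{definition}
An upper semicontinuous function is a subsolution of \eqref{disc} if each upper test satisfies $\chi_\phi\in\bG$ and $H(\chi_\phi)\ge e^{\nu\phi}g$ at the contact point. A lower semicontinuous function is a supersolution if each lower test with $\chi_\phi\in\Ga$ satisfies $H(\chi_\phi)\le e^{\nu\phi}g$ there. A weak solution is a function that is both.
\end{definition}

Admissible smooth solutions are weak solutions. The next two lemmas follow the usual viscosity scheme \cite{CIL}.

\begin{lemma}\label{comp}
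Let $\nu>0$. If $w$ is a bounded subsolution and $u$ a bounded supersolution of \eqref{disc}, then $w\le u$.
\end{lemma}

\begin{proof}
Otherwise, for small $\ep>0$, at a maximum point $x_0$ of $(1-\ep)w-u$ we have $(1-\ep)e^{\nu(w-u)(x_0)}>1$. In a chart maximize
$$
(1-\ep)w(y)-u(x)-|x-y|^2/\delta-|x-x_0|^4 .
$$
As $\delta\to0$ we get $x,y\to x_0$, $w(y)\to w(x_0)$, $u(x)\to u(x_0)$ and $|x-y|^2/\delta\to0$. Apply \cite[Theorem 3.2]{CIL} and take Hermitian parts. This gives $A\in\bG$ at $y$ with $H(A)\ge e^{\nu w(y)}g(y)$, and a form $A'$ at $x$ with either $A'\notin\Ga$ or $H(A')\le e^{\nu u(x)}g(x)$, such that for all $\xi,\xi'$
$$
(1-\ep)(A-\chi(y))(\xi)-(A'-\chi(x))(\xi')\le C|\xi-\xi'|^2/\delta+o(1)|\xi'|^2 .
$$
Take $\xi=\xi'+s(\sgn A)\xi'$ with $s=C_1|x-y|$, and let $A^\sharp$ be the matrix absolute value of $A$. Then
$$
A'\ge(1-\ep)(A+sA^\sharp)+\ep\chi-o(1)\om .
$$
We have $A^\sharp\ge\la_m\Pi$. For large $C_1$, \eqref{Pi} and Lemma \ref{pert} give $A'\in\Ga$ and $H(A')\ge(1-\ep)H(A)$. This contradicts the choice of $\ep$.
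\end{proof}

\begin{lemma}\label{perron}
For $\nu>0$ equation \eqref{disc} has a unique weak solution. Moreover, every weak solution $u$ of \eqref{eq} with positive continuous $f$ is a uniform limit of admissible functions $w\le u$ satisfying $H(\chi_w)\ge e^{w-u}f^{1/m}$.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be the family of admissible $w$ with $H(\chi_w)>e^{\nu w}g$. It contains all sufficiently negative constants, and it is bounded above by the maximum principle. By concavity of $H$, a sufficiently fine regularized maximum of two members is a member. The function $u=\sup\mathcal W$ is lower semicontinuous, and its upper regularization $u^*$ is a subsolution.

Suppose a lower test violates the supersolution condition at $x$. A small perturbation $\phi$ of it satisfies the inequalities defining $\mathcal W$ on a ball around $x$, with $\phi(x)>u(x)$ and $\phi<u$ on the boundary. Some $w\in\mathcal W$ exceeds $\phi$ on that boundary. The regularized maximum of $w$ and $\phi$ then contradicts the definition of $u$.

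So $u$ is a supersolution. By Lemma \ref{comp} it is continuous and is the only solution. By Dini's theorem it is a uniform limit of members of $\mathcal W$. For the last claim take $\nu=1$ and $g=e^{-u}f^{1/m}$.
\end{proof}

\section{$L^\infty$ estimates and existence of weak solutions}

The theorems of Yau \cite{Ya} and Ko\l odziej \cite{Ko} solve the Monge--Amp\`ere equation with smooth positive density, and bound the oscillation of the solution by the $L^l$ norm of the density for any $l>1$. Solving it with a normalized smooth density between $k+1$ and $k+2$, and dividing the solution by a constant, we obtain the following.

\begin{lemma}\label{aux}
Let $l>1$, and let $k\ge0$ be continuous with $\|k\|_{L^l}\le1$. There is a smooth $\psi$ with $-1\le\psi\le0$, $\om+\dc\psi>0$ and $(\om+\dc\psi)^n\ge c(l)\,k\,\om^n$.
\end{lemma}

Fix $n/m<p<\infty$ and $N>0$. Let $\mathcal U$ be the set of weak solutions of \eqref{eq} with $\sup u=0$, for all positive continuous $f$ with $\|f\|_{L^p}\le N$. In this section constants may depend on $p$ and $N$.

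\begin{prop}\label{stab}
For every $\ep\in(0,1)$ there is $\delta>0$ with the following property. If $u\in\mathcal U$, $w$ is admissible and $E=\{(1-\ep)w>u\}$ has volume at most $\delta$, then $(1-\ep)w\le u+C\ep$.
\end{prop}

\begin{proof}
Fix $q\in(n/m,p)$ and put $h=f\min\{1,((1-\ep)w-u)_+/\ep\}$. Then $\|h\|_{L^q}\le N\delta^{1/q-1/p}$, and we may assume $h\not\equiv0$. Take $\psi$ from Lemma \ref{aux} for $k=(h/\|h\|_{L^q})^{n/m}$. Then $S_m(\om+\dc\psi)\ge ch/\|h\|_{L^q}$.

Choose $c_1>0$ with $\chi-c_1\om\in\Ga$. At a maximum point of $(1-\ep)w+\ep c_1\psi-u$, the supersolution property gives $f\ge c\ep^mh/\|h\|_{L^q}$. For small $\delta$ this forces $h<f$, that is, $(1-\ep)w-u<\ep$ at that point. The claim follows.
\end{proof}

\begin{corollary}\label{compact}
The set $\mathcal U$ is relatively compact in $C(X)$.
\end{corollary}

\begin{proof}
Admissible functions satisfy the fixed linear elliptic inequality $S_1(\dc w)\ge-C$. Together with Lemma \ref{perron}, this shows that $\mathcal U$ is relatively compact in $L^1$. Proposition \ref{stab}, with $\ep=1/2$ and $w$ a large negative constant, bounds $\mathcal U$ in $L^\infty$.

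Given $u,u'\in\mathcal U$, take an admissible $w$ uniformly close to $u'-C\ep$, with $C$ so large that $E\subset\{u'-u>\ep\}$. If $\|u-u'\|_{L^1}\le\ep\delta$, the proposition gives $u'-u\le C\ep$. So sequences in $\mathcal U$ which are Cauchy in $L^1$ converge uniformly.
\end{proof}

\begin{theorem}\label{exist}
For every positive continuous $f$ there is exactly one constant $b>0$ such that \eqref{eq} has a weak solution with right hand side $bf\om^n$.
\end{theorem}

\begin{proof}
Let $u_\nu$ solve \eqref{disc} with $g=f^{1/m}$. By the maximum principle, $e^{\nu u_\nu}$ stays between two positive constants. Corollary \ref{compact} gives a sequence $\nu\to0$ along which $u_\nu-\sup u_\nu$ converges uniformly and $e^{m\nu u_\nu}\to b$. Weak solutions are stable under uniform limits.

Suppose $u,u'$ are solutions with constants $b<b'$. Lemma \ref{perron}, applied to $u'$, gives an admissible $w$ with $S_m(\chi_w)>bf$. This is impossible at a maximum point of $w-u$.
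\end{proof}

\section{Regularization of admissible functions}

The next proposition does not involve the equation. It says that a failure of H\"older continuity produces a lower test which is strictly admissible and has a large trace.

\begin{prop}\label{key}
Let $0<\beta<1$. Let $\mathcal K\subset C(X)$ be a relatively compact set of uniform limits of admissible functions. There are constants $M_0,C,c$, depending on $\beta$ and $\mathcal K$, with the following property.

Let $M\ge M_0$ and $u\in\mathcal K$, and let $w$ be admissible with $u-1/M\le w\le u$. Let $\psi$ be smooth with $-1\le\psi\le0$ and $\om+\dc\psi\ge0$. Then either
\begin{equation}\label{alt1}
w(y)-u(x)\le CM\,d(x,y)^\beta\quad\text{for all }x,y\in X,
\end{equation}
or there are $x\in X$, $r\in(0,1)$ and a lower test $\phi$ for $u$ at $x$ such that, with $t=Mr^\beta$, at the point $x$
\begin{equation}\label{alt2}
\chi_\phi=\Xi+\tfrac t3(2\om+\dc\psi),\qquad \Xi\in\bG,\qquad S_1(\chi_\phi)\ge c\,t/r^2,
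\end{equation}
\begin{equation}\label{alt3}
H(\Xi)\ge(1-Ct)\min_{B(x,Cr)}H(\chi_w),\qquad \max_{B(x,Cr)}w>u(x).
\end{equation}
\end{prop}

\begin{proof}
\textit{Step 1. The functional.} Cover $X$ by finitely many charts onto $\{|z|<3\}$ so that the balls $\{|z|<1/2\}$ still cover. Fix $q\in(2,2/\beta)$. Fix a radial probability measure $\mu_\infty$ on $\mathbb C^n$ with density comparable to $(1+|h|)^{-2n-q}$ and with $\int hh^*\,d\mu_\infty\le I/4$. Here $h^*$ is the conjugate transpose of the column vector $h$.

A constant $L$ depending only on the charts will be fixed in Step 2. Choose $K\ge1$ so that
\begin{equation}\label{K}
K\chi-L\,\dc|z|^2-2\om\in\Ga\quad\text{on }\{|z|\le2\}\text{ in every chart}.
\end{equation}
By compactness there is a finite set of admissible functions such that, for large $M$ and any $u,w$ as above, one of them, $v$, satisfies $0\le s:=v-w\le1/(8K)$. In each chart put
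$$
\varphi=Kw-4K^2s^2+L|z|^2+C_0,\qquad\Phi=e^\varphi .
$$
The constant $C_0$ is common to all charts and is chosen so that $2\le\Phi\le C$.

Let $\eta>0$ be small, let $R=1/\eta$, and let $\mu$ be the normalized restriction of $\mu_\infty$ to $\{|h|\le R\}$. A \textit{cloud} is a probability measure $\pi$ on $\{(h,\theta):|h|\le R,\ |\theta|\le R^2\}$ whose $h$-marginal is $\mu$ and for which
$$
\Theta=\int\theta\theta^*\,d\pi<I.\qquad\text{Put}\quad J=-\log\det(I-\Theta)\ge0 .
$$
All integrals and norms $\|\cdot\|=\|\cdot\|_{L^2}$ below are taken with respect to $\pi$, unless indicated otherwise. The function $\varrho=1+|h+\theta|$ satisfies $\|\varrho\|\le C(n)$.

For $x$ with $|z(x)|\le1$ and $\zeta\in\mathbb C$ with $0<|\zeta|\le R^{-2}/2$, write
$$
r=|\zeta|,\qquad t=Mr^\beta,\qquad y=x+\zeta(h+\theta),
$$
and define
$$
G(x,\zeta,\pi)=\int\big(w(y)-t\Phi(y)\big)-t\eta J+te^{\psi(x)}-u(x).
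$$
If $|y'-x|\le|\zeta|/2$, the choice $\theta=(y'-x)/\zeta-h$ gives a cloud with $y\equiv y'$, $\Theta\le I/2$ and $\eta J\le1$. We say that it is \textit{collapsed} at $y'$. If $G\le0$ in all charts, collapsed clouds give \eqref{alt1} for nearby points. For the other pairs \eqref{alt1} holds once $M_0$ is large.

So assume that $G$ is positive somewhere. By weak compactness of probability measures it attains its maximum over all charts and all $(x,\zeta,\pi)$. We work at this maximum.

From now on $C,c$ do not depend on $\eta$ or $M$. The symbol $o(1)$ denotes a quantity that tends to zero as $M\to\infty$ with $\eta$ fixed, uniformly in all other choices. In particular it absorbs powers of $R$.

\medskip
\textit{Step 2. Position of the maximum.} Since $G>0$ and $\Phi-e^\psi\ge1$, we have $t<\int w(y)-u(x)$. This gives the second inequality in \eqref{alt3}. It also gives $t\le C$, so $r=o(1)$. Equicontinuity of $\mathcal K$ and $\beta<1$ now yield
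\begin{equation}\label{small}
t=o(1),\qquad r/t=o(1).
\end{equation}
Take a chart $z'$, with weight $\Phi'$, in which $|z'(x)|<1/2$. For each $y$ compare with the cloud collapsed at $y$ in that chart, with $\zeta'=2(|z'(y)-z'(x)|+r)$. Integrating in $y$, we get
$$
G+\frac t2\int\Phi(y)\le\int w(y)-u(x)\le G+C_*t\max_y\Phi'(y),
$$
where $C_*$ depends only on the charts. The function $\varphi-L|z|^2$ is globally defined, and its oscillation on the cloud is $o(1)$. Hence $e^{L(|z(x)|^2-1/4)}\le2C_*+o(1)$. Fix $L$ with $e^{3L/4}>3C_*$. Then $|z(x)|<1$ for large $M$, so both $x$ and $\zeta$ may be varied freely.

\medskip
\textit{Step 3. The rescaled picture.} Put $\tilde w=w-t\Phi$ and
$$
U(k)=\frac1t\Big(\tilde w(x+\zeta k)-\int\tilde w(y)\Big),\qquad |k|\le2R^2 .
$$
Compare with the cloud collapsed at $x+\zeta k$, using $\zeta'=2(1+|k|)\zeta$. This gives
\begin{equation}\label{growth}
U(k)\le C(1+|k|)^\beta .
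\end{equation}
Since $\int U(h+\theta)=0$, it follows that $\int|U(h+\theta)|\le C$. So there is $k_0$ with $|k_0|\le C$ and $U(k_0)\ge-C$.

Let $D=(I-\Theta)^{-1}$ and $T=\eta D$, and write $T(\theta)=\theta^*T\theta$. Replace $\zeta$ by $(1+\tau)\zeta$ and $\theta$ by $(h+\theta)/(1+\tau)-h$, where $\tau\ge0$. The points $y$ do not move, and the derivative of $G$ at $\tau=0$ is nonpositive. Thus
$$
2\int T(\theta)+2\re\int\theta^*Th\le C+\beta\eta J .
$$
Here $\int T(\theta)=\tr T-n\eta$, $|\int\theta^*Th|\le\frac12\tr T$ and $\eta J\le\tr T$. Therefore $(1-\beta)\tr T\le C$, and
\begin{equation}\label{T}
\eta I\le T\le CI,\qquad\eta J\le C\eta\log R .
\end{equation}

For $|h|\le R$ define
$$
V(h)=\max_{|\theta|\le R^2}\big(U(h+\theta)-T(\theta)\big).
$$
Vary $\pi$ along segments in the space of measures with marginal $\mu$. The first variation of $G$ shows that $\theta$ attains this maximum for $\pi$-almost every $(h,\theta)$. By \eqref{growth} and the choice of $k_0$, every maximizer satisfies
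\begin{equation}\label{V}
-C(1+|h|^2)\le V(h)\le C(1+|h|+|\theta|)^\beta,\qquad T(\theta)\le C(1+|h|^2+|\theta|^\beta).
\end{equation}
In particular $|\theta|\le CR^{3/2}<R^2$. So at each point $V$ is touched from below by a paraboloid of opening at most $C$, and $V+C|h|^2$ is convex. At almost every $h$ we have
\begin{equation}\label{P}
P:=\p V(h)=\p U(h+\theta)=\theta^*T,\qquad\dc V(h)\ge\dc U(h+\theta).
\end{equation}
Hence $\theta$ is a function of $h$ almost everywhere, and $\|P\|\le C$.

\medskip
\textit{Step 4. The second variation.} Let $\xi\mapsto(\zeta_1,\vartheta)$ be a real linear map from $\mathbb C^n$ to pairs consisting of a complex number and a bounded Borel vector field $\vartheta(h)$. Evaluate $G+u-\max G$ at $(x+\xi,\zeta e^{\zeta_1},\theta+\vartheta)$. As a function of $x+\xi$ this is a smooth lower test for $u$ at $x$. We call such tests \textit{special}. They have the following property.

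\smallskip
$(\ast)$ \textit{Given finitely many special tests and $\ep>0$, there is a special test whose real Hessian at $x$ dominates each of theirs up to $\ep$.}
\smallskip

Indeed, let $Y$ run over the finite dimensional span of the ranges of the given maps. The second differential of $G+u$ is a quadratic form $\mathcal Q(\xi,Y)$, and $\mathcal Q(0,Y)\le0$ by maximality. For $\ep'>0$ the maximizer of $\mathcal Q(\xi,Y)-\ep'|Y|^2$ is linear in $\xi$. For small $\ep'$ it defines the required test.

Write $A=\chi_w(y)$, $\la_m=\la_m(A)$ and $K_1=K+8K^2s\in[K,2K]$. Then
\begin{align*}
\p\varphi&=K\p v+L\p|z|^2-K_1\p s,\\
-\dc\varphi&=K\chi+8K^2s\,\chi_v-L\,\dc|z|^2-K_1A+8K^2\,i\p s\we\bar\p s .
\end{align*}
With $\kappa=1-tK_1\Phi=1-O(t)$ it follows that
\begin{equation}\label{wt}
\p\tilde w=-\kappa\,\p s+O(1),\qquad\dc\tilde w\ge\kappa A-C\om .
\end{equation}

Set $a=-(K\p v+L\p|z|^2)(x)$ and $Q\xi=\xi+\frac2\beta a(\xi)(y-x)$. Fix a unit vector $\xi$ and a field $\vartheta$ with $|\vartheta|\le R^3$. For complex $\tau$ consider the variation
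$$
\big(x+\tau\xi,\ \zeta e^{2\tau a(\xi)/\beta},\ \theta+\tau\vartheta\big).
$$
The point $y$ depends holomorphically on $\tau$, with velocity $\dot y=Q\xi+\zeta\vartheta$. The function $\log t$ is harmonic in $\tau$, with $\p_\tau\log t=a(\xi)$. A special test containing this variation therefore satisfies
\begin{align*}
\dc\phi(\xi)={}&\int\dc w(\dot y)-t\int\Phi\big(\dc\varphi(\dot y)+|\p\varphi(\dot y)+a(\xi)|^2\big)\\
&-t\,\mathcal C+te^\psi\big(\dc\psi(\xi)+|\p\psi(\xi)+a(\xi)|^2\big),
\end{align*}
where
$$
\mathcal C=\eta\big(J_{\tau\bar\tau}+2\re(\overline{a(\xi)}J_\tau)+|a(\xi)|^2J\big).
$$
By the choice of $a$,
$$
|\p\varphi(\dot y)+a(\xi)|^2\le5K^2|\p s(\dot y)|^2+o(1).
$$
By \eqref{small}, $\chi(y)(\dot y)=\chi(x)(\xi)+o(t)$. Also $e^\psi\dc\psi\ge\frac13(\om+\dc\psi)-\om$. Using \eqref{K} and $\Phi\ge2$, we obtain
$$
\chi_\phi(\xi)\ge\int\kappa A(\dot y)+t\int|\p s(\dot y)|^2+t\,\Xi_1(\xi)+\tfrac t3(\om+\dc\psi)(\xi)-t\,\mathcal C-o(t).
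$$
Here $\Xi_1$ is a form at $x$, independent of $\xi$ and $\vartheta$, with $\Xi_1-3\om\in\Ga$.

By Lemma \ref{pert}, for a suitable $C_1$ the form
$$
\Xi_0=\int\kappa\,(Q^*A+C_1r\varrho\la_m\om)
$$
lies in $\bG$ and satisfies $H(\Xi_0)\ge(1-Ct)\min_yH(\chi_w(y))$. The price of this correction is
$$
Z=\frac rt\int\varrho\,\la_m .
$$
Altogether,
\begin{equation}\label{second}
\chi_\phi(\xi)\ge\Xi_0(\xi)+t\,\Xi_1(\xi)+\tfrac t3(\om+\dc\psi)(\xi)+t\,\mathcal R(\xi,\vartheta)-o(t),
\end{equation}
where
$$
\mathcal R(\xi,\vartheta)=\frac1t\int\kappa\big(A(\dot y)-A(Q\xi)\big)+\int|\p s(\dot y)|^2-\mathcal C-C_1Z .
$$

\medskip
\textit{Step 5. The error $Z$ can be absorbed.} We claim that there is $\eta>0$ such that, for all large $M$ and all $F\in\Ga^*$ written as in Lemma \ref{dual},
\begin{equation}\label{claim}
\sum_{\xi\in\mathcal E}c_\xi\sup_{|\vartheta|\le R^3}\mathcal R(\xi,\vartheta)\ge-1 .
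\end{equation}
Suppose not. Then \eqref{claim} fails along a sequence with $\eta\to0$ and with $M$ as large as we wish for each $\eta$. We take $M$ so large that all terms $o(1)$ below tend to zero along the sequence. By \eqref{T}, $\eta J\to0$ as well.

For every unit vector $\xi$ we have $\mathcal R(\xi,0)\ge-C_1Z-C\eta J$. So the failure of \eqref{claim} implies
\begin{equation}\label{fail}
Z\ge c,\qquad\mathcal R(\xi,\vartheta)\le CZ\quad\text{for }\xi\in\mathcal E_0,\ |\vartheta|\le R^3 .
\end{equation}
Apply Lemma \ref{dual} to $Q^*A$. It gives $\xi\in\mathcal E_0$ for which the real function $B=\frac rtA(Q\xi)$ satisfies
$$
\int\varrho|B|\ge cZ .
$$
Fix this $\xi$. Taking $\vartheta=0$ in \eqref{fail} gives $\|\p s(Q\xi)\|^2\le CZ$. Since $P=\frac\zeta t\p\tilde w$, \eqref{small} and \eqref{wt} yield $\|P(\xi)\|=o(1)\sqrt Z$. The identity $D-I=D\Theta$ then gives
\begin{equation}\label{flat}
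\xi^*D\xi\le|\xi|^2+\eta^{-1}\|P(\xi)\|\,|\xi|\le C\sqrt Z .
\end{equation}

Now take
$$
\vartheta=\frac r\zeta\,\sigma\,Q\xi,\qquad\sigma=N(\sigma_1+i\sigma_2),\qquad\sigma_1=\varrho\sgn B .
$$
Here $N\ge1$ is a constant and $\sigma_2$ is a bounded real function of $h$, both fixed along the sequence. Then $|\vartheta|\le R^3$ eventually, and $\dot y=(1+r\sigma)Q\xi$. So the first term of $\mathcal R$ equals
$$
\int\kappa\,(2N\sigma_1+r|\sigma|^2)B\ge cNZ .
$$
Note that $\sigma_2$ does not contribute at first order, because $B$ is real.

In computing $\mathcal C$ we may replace $Q\xi$ by $\xi$, with an error $o(1)$. Put $\hat\sigma=r\sigma/\zeta$ and $\xi_1=\int\overline{\hat\sigma}\,\theta$, so that $|\xi_1|\le\|\sigma\|$. Differentiating $-\log\det(I-\Theta)$ gives
$$
\eta J_\tau=\int\hat\sigma P(\xi),\qquad
\eta J_{\tau\bar\tau}=\xi^*D\xi\,\big(\eta\|\sigma\|^2+T(\xi_1)\big).
$$
By \eqref{P}, $T(\xi_1)=\int\hat\sigma P(\xi_1)\le\|\sigma\|\,|\int\sigma P|$. Together with \eqref{flat} this shows
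$$
\mathcal C\le C\sqrt Z\Big(\|\sigma\|\,\Big|\int\sigma P\Big|+\ep\Big),
$$
where $\ep\to0$ along the sequence. Fix $N$, independently of $\sigma_2$, so large that the term $cNZ$ dominates both $C_1Z$ and the bound in \eqref{fail}. We conclude that
\begin{equation}\label{Z}
\sqrt Z\le C\,\|\sigma\|\,\Big|\int\sigma P\Big|+C\ep .
\end{equation}
The choice $\sigma_2=0$ shows that $Z$ is bounded. We shall now choose $\sigma_2$ so that $\int\sigma P\to0$.

The functions $V+C|h|^2$ are convex. By \eqref{V} they are bounded in $L^1_{loc}$. So along a subsequence $V\to V_\infty$ locally uniformly on $\mathbb C^n$, and $P\to P_\infty=\p V_\infty$ almost everywhere. By \eqref{V} and \eqref{P},
$$
|P|^2\le C(1+|h|^2+|\theta|^\beta),
$$
which is uniformly integrable. Extending $P$ by zero, we get $P\to P_\infty$ in $L^2(\mu_\infty)$.

The function $V_\infty$ is plurisubharmonic. Indeed, by \eqref{P}, \eqref{wt} and Lemma \ref{alg}.1,
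$$
\dc V\ge-C\,\frac{r^2}t\,(1+\la_m)\,\dc|h|^2 .
$$
This holds in the sense of currents, since the singular part of the Hessian of $V$ is nonnegative. The right hand side tends to zero in $L^1_{loc}$, because $rZ\to0$ and $r^2/t\to0$.

The function $V_\infty$ also has sublinear growth. Since $\|\theta\|^2\le n$, the Lebesgue mean of $|\theta|^2$ over $\{|h|\le\rho\}$ is at most $C\rho^q$ for $1\le\rho\le R$. By \eqref{V} and the sub-mean value inequality,
$$
V_\infty(h)\le C(1+|h|)^{q\beta/2},\qquad q\beta/2<1 .
$$

Consider the real vector space of covectors
$$
W=\Big\{\int\sigma_2P_\infty\,d\mu_\infty:\ \sigma_2\text{ real and bounded}\Big\}.
$$
Suppose a vector $\xi'$ satisfies $\im\ell(\xi')=0$ for all $\ell\in W$. Then $\im\p V_\infty(\xi')=0$ almost everywhere, so $V_\infty$ is constant in the direction $i\xi'$. Being plurisubharmonic, it is then convex in the direction $\xi'$. By sublinear growth it is constant in that direction too. Hence $\ell(\xi')=0$ for all $\ell\in W$. The real annihilator of $W$ is thus a complex subspace, and therefore so is $W$.

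The functions $\sigma_1$ are real and bounded in $L^2$. So along a subsequence $\int\sigma_1P$ converges to some $\ell\in W$. Choose $\sigma_2$ with $\int\sigma_2P_\infty\,d\mu_\infty=i\ell$. Then $\int\sigma P\to0$, and \eqref{Z} gives $Z\to0$. This contradicts \eqref{fail} and proves \eqref{claim}.

\medskip
\textit{Step 6. The trace.} Fix $\eta$ as in Step 5. Constants may now depend on it. Replace $\zeta$ by $(1+\tau)\zeta$ with $\tau$ real, keeping $x$ and $\pi$ fixed. The second derivative of $G$ is nonpositive, so
$$
\int\nabla^2\tilde w(y-x,y-x)+\beta(1-\beta)t\le2\beta t\int d\Phi(y-x).
$$
By \eqref{wt} and $\|P\|\le C$ we have $\|d\Phi\|\le Ct/r$. Hence the right hand side is $o(t)$, and
$$
\int|\nabla^2\tilde w|\ge ct/r^2 .
$$
Let $\gamma$ be the constant Hermitian metric whose Laplacian $\Delta$ is a positive multiple of $S_1(\dc\,\cdot\,)$ at $x$. By Lemma \ref{alg}.2, $S_1(A)\ge0$ also when $S_1$ is evaluated at $x$. So $\Delta\tilde w\ge-C$ on the cloud by \eqref{wt}. Also $\Delta e^\psi(x)\ge-C$.

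Let $\Sigma$ be the sign of the real symmetric matrix $\nabla^2\tilde w(y)$ with respect to $\gamma$. For $0<\delta<1$ take the special test with $\zeta_1=0$ and $\zeta\vartheta=\delta\,\Sigma\xi$. Summing over a real orthonormal basis, we get
$$
\Delta\phi(x)\ge c\delta\int|\nabla^2\tilde w|-C\delta^2t/r^2-C .
$$
For a small fixed $\delta$ and large $M$ this gives $S_1(\chi_\phi)\ge ct/r^2$.

\medskip
\textit{Step 7. Conclusion.} By \eqref{second}, \eqref{claim} and $(\ast)$, for each $F\in\Ga^*$ there is a special test with
$$
F\big(\chi_\phi-\Xi_0-\tfrac t3(2\om+\dc\psi)\big)>0 .
$$
This inequality is open in $F$, and $\Ga^*$ is compact. By $(\ast)$ a single special test satisfies it for all $F$, and also satisfies the trace bound of Step 6. Put $\Xi=\chi_\phi-\frac t3(2\om+\dc\psi)$. By duality $\Xi-\Xi_0\in\bG$. Hence $\Xi\in\bG$ and $H(\Xi)\ge H(\Xi_0)$. This proves \eqref{alt2} and \eqref{alt3}.
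\end{proof}

\section{H\"older estimates}

Recall the exponent $\alpha_p$ from \eqref{ap}.

\begin{theorem}\label{main}
Let $f$ be positive and continuous, and let $u$ be a weak solution of \eqref{eq} with $\sup u=0$.
\begin{enumerate}
\item If $n/m<p<\infty$ and $0<\beta<\alpha_p$, then $\|u\|_{C^\beta}\le C$, where $C$ depends on $p,\beta$ and an upper bound for $\|f\|_{L^p}$.
\item If $0\le\alpha\le1$, $0<\beta<1$ and
$$
\beta\le\frac{2+(m-1)\alpha}m,
$$
then $\|u\|_{C^\beta}\le C$, where $C$ depends on $\alpha,\beta$ and an upper bound for $\|f^{1/m}\|_{C^\alpha}$. For $\alpha=0$ this is the supremum norm.
\end{enumerate}
Apart from these quantities the constants depend only on $X,\om,\om_j,\chi$. They do not depend on $\inf f$.
\end{theorem}

\begin{proof}
By Corollary \ref{compact} and Lemma \ref{perron}, we may apply Proposition \ref{key} with $\mathcal K=\mathcal U$. In each case we exclude the second alternative for a large $M$ depending only on the stated quantities. Letting $w\to u$ in \eqref{alt1} then completes the proof.

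1. We may assume that $\beta=\alpha_q$ with $n/m<q<p$. Let $N$ be the bound for $\|f\|_{L^p}$, and take $\psi$ from Lemma \ref{aux} for $k=(f/N)^q$ and $l=p/q$. The eigenvalues $b_1\ge\dots\ge b_n$ of $2\om+\dc\psi$ satisfy $b_n\ge1$ and $b_1\cdots b_n\ge cf^q$.

Suppose that \eqref{alt2} holds. The supersolution property and Lemma \ref{alg}.3 give, at $x$,
\begin{equation}\label{low}
f\ge S_m(\chi_\phi)\ge c\,t^m\max\{b_1,r^{-2}\}\,b_2\cdots b_m .
\end{equation}
Put $\tau=\max\{1/q,\ n/q-m+1\}$. Then $0<\tau<1$ and $m\beta=2(1-\tau)$. We have
$$
b_2\cdots b_n\le(b_2\cdots b_m)^{\frac{n-1}{m-1}},\qquad1\le b_2\cdots b_m\le b_1^{m-1}.
$$
Considering separately $q\ge\frac{n-1}{m-1}$ and $q<\frac{n-1}{m-1}$, we deduce
$$
(b_1\cdots b_n)^{1/q}\le b_1^\tau\,b_2\cdots b_m .
$$
Since $\max\{b_1,r^{-2}\}\ge b_1^\tau r^{-m\beta}$ and $t=Mr^\beta$, \eqref{low} becomes $f(x)\ge cM^mf(x)$. This is false for large $M$.

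2. Put $g=f^{1/m}$ and $\psi=0$. Fix $0<\delta<1/(2M)$. Take $w=w'-\delta$, where $w'$ is given by Lemma \ref{perron} and $0\le u-w'\le\delta'\le\delta$.

Suppose that the second alternative holds. By \eqref{alt3}, $u$ oscillates by more than $\delta$ on $B(x,Cr)$. So $t$ has a positive lower bound which is independent of $\delta'$. If $\delta'$ is chosen below that bound, then $H(\chi_w)\ge(1-t)g$. Therefore
$$
H(\Xi)\ge g(x)-Ct-Cr^\alpha .
$$
On the other hand $H(\chi_\phi)\le g(x)\le C$. By Newton's inequalities, the derivative of $H$ at $\chi_\phi$ in the direction $\om$ is
$$
\frac{S_{m-1}}{H^{m-1}}\ge\Big(\frac{S_1}H\Big)^{\frac1{m-1}}\ge c\Big(\frac t{r^2}\Big)^{\frac1{m-1}} .
$$
Concavity of $H$ now gives
$$
c\,t\,(t/r^2)^{\frac1{m-1}}\le H(\chi_\phi)-H(\Xi)\le Ct+Cr^\alpha .
$$
Since $t/r^2\ge M$, the term $Ct$ is absorbed for large $M$. We obtain
$$
M^mr^{m\beta}\le Cr^{2+(m-1)\alpha}.
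$$
As $r<1$, this is again false for large $M$. Finally we let $\delta\to0$.
\end{proof}

The following examples are modelled on those for the usual equation in \cite{JLZ}.

\begin{prop}\label{sharp}
Let $d\chi=0$ and $\beta\le1$. For every choice of the forms $\om_j$, the first estimate of Theorem \ref{main} fails if $\beta>\alpha_p$. The second, with $\alpha=0$, fails if $\beta>2/m$.
\end{prop}

\begin{proof}
Each admissible function solves \eqref{eq} with a smooth positive $f$. So it suffices to find admissible $u_r$ which are unbounded in $C^\beta$ as $r\to0$, while $S_m(\chi_{u_r})$ is bounded in $L^p$. Work in a coordinate ball $\{|z|\le1\}$, and let $\varrho$ be a cut-off function equal to $1$ near the origin.

If $2-\frac{2n}{mp}<\beta'<\beta$, take $u_r=\ep\varrho\,(|z|^2+r^2)^{\beta'/2}$ with a small fixed $\ep$. Near the origin its density is at most $C|z|^{m(\beta'-2)}$, which lies in $L^p$.

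Now let $\beta>\frac2m(1-\frac1p)$, where $p=\infty$ is allowed. Write $\chi=\dc\rho$ on the ball. For a small fixed $\ep$, the function $u_0=\ep\varrho\log(|z|^2+\delta^2)$ is admissible for all $\delta\in(0,1)$. Fix $\delta$, $d>0$ and $a\in\mathbb R$ so that $\rho+u_0>a+3$ for $|z|\ge1/2$ and $\rho+u_0<a-3$ for $|z|\le2d$.

Let $\widetilde\max$ be a regularized maximum which is exact when its arguments differ by at least $1$. Put $l=3d^{-2}\log(1/r)$, $s=r^{\frac2m(1-\frac1p)}l^{-2}$ and
$$
\phi_r=s\,\widetilde\max\big\{\log(|z_1|^2+r^2)+|z|^2,\ l(|z|^2-d^2)\big\}.
$$
The function $u_r=\widetilde\max\{\rho+u_0,a+\phi_r\}-\rho$, extended by $u_0$, is admissible. It is bounded in $C^2$ outside $\{|z|\le2d\}$. Inside that ball,
$$
0<\chi_{u_r}=\dc\phi_r\le Cs\Big(\frac{i\,dz_1\we d\bar z_1}{|z_1|^2+r^2}+l^2\om\Big).
$$
So the density there is at most $Cs^ml^{2m}/(|z_1|^2+r^2)$, which is bounded in $L^p$. But $\phi_r(r,0,\dots,0)-\phi_r(0)\ge s\log2$, and $s/r^\beta\to\infty$.
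\end{proof}

\begin{remark}\label{open}
We have not proved that solutions with smooth positive data are smooth, or even Lipschitz. The restriction $\beta<1$ is essential in Step 5 of the proof of Proposition \ref{key}. With linear growth, $V_\infty$ could be a nonconstant convex function of $\re z_1$. The space $W$ would then not be complex, and the argument would give no control of $Z$. Going beyond exponent one seems to require a separate analysis of such real singularities.
\end{remark}

\end{document}
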